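\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\lf{\lfloor}
\def\rf{\rfloor}

\def\divv{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\ord{\operatorname{ord}}
\def\Proj{\operatorname{Proj}}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}

\begin{document}
\title{Divisibility and prime elements in normal two-dimensional graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Singh, Takahashi, and Watanabe on homogeneous prime elements in two-dimensional normal graded rings. It works directly from the definition of a prime element, using the fact that a divisor of large degree on a curve has no base points.
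\end{abstract}
\maketitle

\section{Introduction}

Singh, Takahashi, and Watanabe \cite{STW} related the homogeneous prime elements of a two-dimensional normal graded ring $R$ to the $\QQ$-divisor on $\Proj R$ that defines the ring. The purpose of this note is to simplify the proof of their theorem.

As in their paper, an $\NN$-graded ring $R$ is understood to be finitely generated over an algebraically closed field $R_0$, and a grading is \emph{irredundant} when the degrees of the nonzero components have greatest common divisor $1$. For a homogeneous element $x$ of $R$, put
\[
s(x)\colonequals\gcd\{n\in\NN\mid {[R/xR]}_n\neq0\}.
\]
The notation for $\QQ$-divisors is explained in \S\ref{sec:divisors}. The result to be proved is the following:

\begin{theorem}[{\cite[Theorem~1.1]{STW}}]
\label{theorem:main}
Consider a two-dimensional normal ring $R$ carrying an irredundant $\NN$-grading, presented as
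\[
R\ =\ \oplus_{n\ge0}H^0(X,\calO_X(nD))T^n
\]
for a $\QQ$-divisor $D$ on $X\colonequals\Proj R$. The following hold for each integer $d>0$.
\begin{enumerate}[\ \rm(1)]
\item If $x\in R_d$ is prime and $s\colonequals s(x)$, then $\gcd(d,s)=1$, and $sdD$ is linearly equivalent to a point; consequently $\deg D=1/(sd)$.

\item If $P$ is a point at which $D$ has an integer coefficient, and $P-dD=\divv(g)$ for a rational function $g$ on $X$, then $x\colonequals gT^d$ is a prime element of $R$ with $s(x)=1$.
\end{enumerate}
\end{theorem}

The proof in \cite{STW} passes to a Veronese subring to arrange that $s=1$, identifies $R/xR$ with a numerical semigroup ring by a result of Goto and Watanabe, computes $\deg D$ from the Hilbert series by a formula of Tomari, and then locates the point by counting sections. A second Hilbert series computation gives the irredundancy in~(2).

None of these steps is needed for the proof in \S\ref{sec:prime}. If the divisor of zeros of $x$ splits as a sum $A+B$, we choose an element $a$ vanishing along $A$ and an element $b$ vanishing along $B$, in such a way that $x$ divides $ab$ but neither factor. For a prime element $x=gT^d$, this leads to the equation
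\[
\divv(g)+dD\ =\ \frac1s P,
\]
from which all three assertions of (1) can be read off.

The ideas have clear precedents. The criterion that we prove, Proposition~\ref{proposition:criterion}, is implicit in the description of the homogeneous divisorial ideals of $R$ by Demazure~\cite{Demazure} and Watanabe~\cite{Watanabe}, and is not claimed as new; see also \cite[Remark~2.3]{SS}, and \cite{AEK, Daigle} for later treatments of the homogeneous primes of height one. Testing divisibility and primality on divisors is standard for Cox rings \cite[Chapter~I, \S5.3]{ADHL}, and our verification that the element in (2) is prime is essentially the one in \cite{STW}. What this note adds is a direct argument for the entire theorem, which uses neither Hilbert series nor the determination of the height one primes of $R$ and their valuations.

\begin{example}
Give $\CC[y,z]$ the grading with $\deg y=2$ and $\deg z=3$. The prime elements $y$, $z$, and $y^3-z^2$ have $(d,s)$ equal to $(2,3)$, $(3,2)$, and $(6,1)$, respectively. In each case $sd=6$, as it must be by the theorem once $\deg D=1/6$.
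\end{example}

\section{Divisors of homogeneous elements}
\label{sec:divisors}

We keep the hypotheses of Theorem~\ref{theorem:main}. Since $R$ is normal of dimension two, $X$ is a nonsingular projective curve over $R_0$; let $K(X)$ be its function field. A \emph{$\QQ$-divisor} is a finite sum $A=\sum A_PP$ over closed points $P$ of $X$, with $A_P\in\QQ$. Inequalities between $\QQ$-divisors, and the round-down $\lf A\rf$, are taken coefficientwise. Two $\QQ$-divisors are \emph{linearly equivalent} if their difference is the divisor of a rational function.

For $f=hT^n$, where $h\in K(X)^\times$ and $n\in\ZZ$, define
\[
Z(f)\colonequals\divv(h)+nD.
\]
Evidently $Z(ff')=Z(f)+Z(f')$. The presentation of $R$ in the theorem means that, for $n\ge0$, one has $f\in R_n$ precisely if $Z(f)\ge0$.

Observe that $\deg D>0$. Indeed, a nonconstant rational function on $X$ is a ratio of two linearly independent elements of some $R_n$, whereas a divisor $\lf nD\rf$ of degree at most zero cannot have two independent sections. As $\deg Z(f)=n\deg D$, the inequality $Z(f)\ge0$ thus forces $n\ge0$. Applying this to a quotient $f/x$ of nonzero homogeneous elements of $R$ gives
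\begin{equation}
\label{equation:divides}
f\in xR\quad\Longleftrightarrow\quad Z(f)\ge Z(x).
\end{equation}

Let $q_P\ge1$ be the denominator of $D_P$ in lowest terms. Each $Z(f)$ belongs to the group
\[
\Div(X,D)\colonequals\{A\mid q_PA_P\in\ZZ\text{ for all }P\}
\]
considered in \cite{Watanabe, SS}, which is free on the divisors $(1/q_P)P$.

We shall use the following textbook consequence of the Riemann--Roch theorem:

\begin{proposition}[{\cite[Corollary~IV.3.2]{Hartshorne}}]
\label{proposition:free}
Let $L$ be a divisor on $X$ with integer coefficients, whose degree is at least twice the genus of $X$. Then $|L|$ has no base points: for each point~$P$, there is an $h\in K(X)^\times$ such that $\divv(h)+L$ is effective and has coefficient $0$ at $P$.
\end{proposition}

\section{Prime elements}
\label{sec:prime}

The first step is to restate Proposition~\ref{proposition:free} in terms of $R$.

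\begin{lemma}
\label{lemma:sections}
Let $A\in\Div(X,D)$ be effective, and let $P$ be a point. Then $R$ contains a nonzero homogeneous element $f$ such that $Z(f)\ge A$, with equal coefficients at $P$. Its degree may be taken to be any sufficiently large $n$ for which $nD_P-A_P$ is an integer.
\end{lemma}

\begin{proof}
There are arbitrarily large such $n$, since $D_P$ generates the group $(1/q_P)\ZZ/\ZZ$. Set $L\colonequals\lf nD-A\rf$. Rounding lowers the degree by an amount bounded independently of~$n$, and $\deg D>0$, so Proposition~\ref{proposition:free} applies to $L$ and $P$ when $n$ is large. With $h$ as given there,
\[
Z(hT^n)-A\ =\ (\divv(h)+L)+(nD-A-L).
\]
Both summands on the right are effective and have coefficient $0$ at $P$. Take $f\colonequals hT^n$.
\end{proof}

\begin{proposition}
\label{proposition:criterion}
A nonzero homogeneous element $x$ of $R$ is prime if and only if
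\[
Z(x)\ =\ \frac{1}{q_P}P
\]
for some point $P$. In that case, $s(x)=q_P$.
\end{proposition}

\begin{proof}
Let $x$ be prime. Since $1\notin xR$, we have $Z(x)\neq0$ by~\eqref{equation:divides}. If $Z(x)$ is not of the stated form, then $Z(x)=A+B$ for nonzero effective $A,B\in\Div(X,D)$. The lemma provides homogeneous elements $a,b\in R$ with
\begin{align*}
Z(a)&\ge A,\quad\text{with equality at a point in the support of }B,\\
Z(b)&\ge B,\quad\text{with equality at a point in the support of }A.
\end{align*}
By~\eqref{equation:divides}, the element $x$ divides $ab$, but divides neither $a$ nor $b$. This is a contradiction.

Now let $Z(x)=(1/q_P)P$. For nonzero $f\in R_n$, the coefficient $Z(f)_P$ is a nonnegative integer multiple of $1/q_P$, so~\eqref{equation:divides} becomes
\[
f\notin xR\quad\Longleftrightarrow\quad Z(f)_P=0.
\]
The condition on the right holds for $f=1$ and is preserved by products, so the homogeneous ideal $xR$ is prime. The condition forces $nD_P\in\ZZ$, that is, $q_P\mid n$; and by the lemma with $A=0$, it is met in every large degree divisible by $q_P$. Hence $s(x)=q_P$.
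\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(1) Write $x=gT^d$. Proposition~\ref{proposition:criterion} gives a point $P$ with $q_P=s$ and $sZ(x)=P$, in other words,
\[
\divv(g^s)+sdD\ =\ P.
\]
Thus $sdD$ is linearly equivalent to $P$, and $sd\deg D=1$. The coefficients at $P$ satisfy
\[
s\cdot\ord_P(g)+d\cdot(sD_P)\ =\ 1,
\]
and $sD_P$ is an integer, so $\gcd(d,s)=1$.

(2) Here $Z(x)=P$, so $x\in R_d$, and $q_P=1$. Proposition~\ref{proposition:criterion} says that $x$ is prime and that $s(x)=1$.
\end{proof}

The next two examples come from \cite[\S3]{STW}. In both, $X=\PP^1$ over $\CC$, with coordinate $t$.

\begin{example}
For $D=\frac12(0)+\frac12(\infty)-\frac12(1)$, the elements $x\colonequals(t-1)T^2$ and $z\colonequals t^{-1}(t-1)^2T^3$ have
\[
Z(x)=(0)\qquad\text{and}\qquad Z(z)=\tfrac12(0)+\tfrac12(\infty)+\tfrac12(1).
\]
Although $Z(x)$ is a point, it splits in $\Div(X,D)$ as $\frac12(0)+\frac12(0)$. One may take $a=b=z$ in the proof of Proposition~\ref{proposition:criterion}: the element $x$ divides $z^2$ but not $z$.
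\end{example}

\begin{example}
For $D=\frac12(\infty)-\frac13(0)-\frac17(1)$, the elements
\[
t^2(t-1)T^6,\qquad t^5(t-1)^2T^{14},\qquad t^7(t-1)^3T^{21}
\]
have divisors $\frac17(1)$, $\frac13(0)$, and $\frac12(\infty)$. They fall outside Theorem~\ref{theorem:main}\,(2), but Proposition~\ref{proposition:criterion} shows that they are prime, with $s$ equal to $7$, $3$, and $2$, respectively.
\end{example}

\begin{thebibliography}{ADHL}

\bibitem[AEK]{AEK}
Y.~Arai, A.~Echizenya, and K.~Kurano, \emph{Demazure construction for $\ZZ^n$-graded Krull domains}, arXiv:1802.09693.

\bibitem[ADHL]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface, \emph{Cox rings}, arXiv:1003.4229.

\bibitem[Da]{Daigle}
D.~Daigle, \emph{Rigidity of graded integral domains and of their Veronese subrings}, arXiv:2308.05066.

\bibitem[De]{Demazure}
M.~Demazure, \emph{Anneaux gradu\'es normaux}, in: Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours~\textbf{37}, Hermann, Paris, 1988, 35--68.

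\bibitem[Ha]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics~\textbf{52}, Springer, New York, 1977.

\bibitem[SS]{SS}
A.~K.~Singh and S.~Spiroff, \emph{Divisor class groups of graded hypersurfaces}, arXiv:0901.0686.

\bibitem[STW]{STW}
A.~K.~Singh, R.~Takahashi, and K.-i.~Watanabe, \emph{Homogeneous prime elements in normal two-dimensional graded rings}, J. Algebra~\textbf{571} (2021), 339--349; arXiv:1807.02738.

\bibitem[Wa]{Watanabe}
K.-i.~Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J.~\textbf{83} (1981), 203--211.

\end{thebibliography}

\end{document}
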